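\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Many boxes on every line: must the price be exponential?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition of a $d$-dimensional discrete box into sub-boxes is {\em $k$-piercing} if every axis-parallel line meets at least $k$ of its parts. Buci\'c, Lidick\'y, Long and Wagner asked for the smallest size $p(d,k)$ of such a partition. For fixed $d$ it is of order $k$, and their bounds leave open whether the coefficient of $k$ grows exponentially with $d$, as it does when the sides of the sub-boxes must be intervals. We show that it does not: for large $k$, $p(d,k) \le 2^{O(d^{3/4}\log^2 d)}k$. Moreover, we determine $p(d,k)$ up to a factor subexponential in $d$, for all $k \ge 2$ simultaneously: $p(d,k) = 2^{o(d)}\max\{k,2^d\}$.
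\end{abstract}

\section{Introduction}

A {\em box} of dimension $d$ is a product $A = A_1 \times \dots \times A_d$ of nonempty finite sets. A {\em sub-box} is a product $B = B_1 \times \dots \times B_d$ with $B_i \subseteq A_i$, and $B_i$ is its $i$th {\em side}. A {\em line in direction $i$} is obtained by fixing all coordinates other than $i$, and letting coordinate $i$ range over $A_i$.

A partition of $A$ into sub-boxes is {\em $k$-piercing} if every line meets at least $k$ of its parts. Let $p(d,k)$ be the smallest number of parts in a $k$-piercing partition of a box of dimension $d$. (Elements of $A_i$ can be duplicated, so one may equally take $A = [n]^d$ with $n$ large.) The problem of estimating $p(d,k)$ was posed by Buci\'c, Lidick\'y, Long and Wagner~\cite{BLLW}. There are two basic lower bounds.

\begin{proposition}
\label{pro:lower}
For all $k \ge 2$, $p(d,k) \ge \max\{k,2^d\}$.
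\end{proposition}

\begin{proof}
A single line already meets $k$ parts. No part contains a whole line, so every part $B$ has $B_i \ne A_i$ for all $i$. By a theorem of Alon, Bohman, Holzman and Kleitman~\cite{ABHK}, every partition into such sub-boxes has at least $2^d$ parts.
\end{proof}

One may expect these two costs to multiply. In the plane they do, as $p(2,k) = 4(k-1)$~\cite{Holzman}. They also multiply in every dimension if the parts are required to be {\em bricks}, that is, sub-boxes of $[n]^d$ whose sides are intervals. In that case at least $d2^{d-1}(k-2) + 2^d$ parts are needed~\cite{BLLW}. For general sub-boxes, the bounds of~\cite{BLLW} are
\begin{equation}
\label{eq:known}
2^{\Omega(\sqrt{d})}\,k \;\le\; p(d,k) \;\le\; c^d\,k,
\end{equation}
with a constant $c$ slightly smaller than~4. They leave open whether the coefficient of $k$ is exponential in $d$. Our main result is that it is not. (Throughout, $\log$ is in base~2, and implied constants are absolute.)

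\begin{restatable}{theorem}{mainslope}
\label{thm:slope}
For all $d,k \ge 2$,
$$p(d,k) \;\le\; 2^{O(d^{3/4}\log^2 d)}\cdot k \;+\; 2^{d + O(d^{13/16}\log^2 d)}.$$
\end{restatable}

So on the exponential scale the two costs add, and Proposition~\ref{pro:lower} is tight on this scale for every $k$. A different choice of one parameter in the proof balances the two error terms.

\begin{restatable}{theorem}{mainuniform}
\label{thm:uniform}
For all $d,k \ge 2$, $\ \log p(d,k) = \max\{d,\log k\} + O(d^{4/5}\log^2 d)$.
\end{restatable}

Comparing Theorem~\ref{thm:uniform} with the lower bound for bricks gives an exponential separation.

\begin{corollary}
For $k \ge 2^d$, every $k$-piercing partition into bricks has at least $2^{d-o(d)}\,p(d,k)$ parts.
\end{corollary}

We do not determine the subexponential factor. By~\eqref{eq:known} and Theorem~\ref{thm:slope}, for large $k$ the logarithm of $p(d,k)/k$ lies between $\Omega(d^{1/2})$ and $O(d^{3/4}\log^2 d)$. The correct exponent remains open.

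\subsection{Related work}

The planar case is a question about cliques and independent sets~\cite{BLLW}. Given a $k$-piercing partition of a two-dimensional box, join two parts by an edge if some row meets both. The parts along a row form a clique, and the parts along a column form an independent set. Hence every vertex lies in a clique of size $k$ and in an independent set of size $k$. Feige and Pauzner~\cite{FP} call such graphs {\em $k$-enabling}, and show that they have at least $(4-o(1))k$ vertices. The exact bound $4(k-1)$ is due to Holzman~\cite{Holzman}. Further results in two dimensions appear in~\cite{AP,BHW}, and three-dimensional bricks are treated in~\cite{CKS}.

Our main construction has a parallel in~\cite{FP}. Their arguments rest on the fact that a clique and an independent set hardly overlap, and they develop it in two ways. One is to relax both objects to approximate ones, and to show that the overlap is still small. The other is to pick repeatedly, by averaging, a vertex that rules out many others. (The algorithm of Feige and Seltser~\cite{FS}, which they use, combines the two: either some vertex rules out many others, or what remains is almost a clique.) A similar dichotomy appears in our construction of disjoint boxes. Each coordinate of a point will make a claim about other coordinates. We arrange that few claims can be true at the same point, even approximately (Lemma~\ref{lem:almost}). The remaining claims are far from true, and repeated averaging finds a few coordinates that refute all of them (Lemma~\ref{lem:average}). No theorem of~\cite{FP} is needed in the proofs.

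Several ingredients have earlier sources. Lemma~\ref{lem:almost} is a robust version of the folklore strategy for hat guessing in which each player bets on a different value of the sum of all hats. Its use of random signs is in the spirit of the games of Azrieli and Shmaya~\cite{AS}, in which each player has little influence on the others, and yet there is no approximate pure equilibrium. We break ties using the tournaments of Erd\H{o}s~\cite{Erdos}, much as tournaments are used for bounded time-stamps by Israeli and Li~\cite{IL}. Adding a dimension by stacking distorted copies of a partition, which we do in Lemma~\ref{lem:complete}, goes back to~\cite{BLLW}.

\section{The coefficient of \texorpdfstring{$k$}{k}}
\label{sec:system}

When $k$ is large, almost all parts in our partitions come from slicing a few special boxes. The following definition says what is required of these boxes.

\begin{definition}
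A {\em system} in a box of dimension $d$ is a family of pairwise disjoint sub-boxes, each with a color in $[d]$, such that for every $i$, every line in direction $i$ meets a sub-box of color $i$. An {\em $(N,P)$-partition} is a partition of a box into at most $P$ sub-boxes, of which at most $N$ are colored, such that the colored ones form a system.
\end{definition}

\begin{observation}
\label{obs:slice}
If there is an $(N,P)$-partition in dimension $d$, then $p(d,k) \le Nk + P$ for every $k$.
\end{observation}

\begin{proof}
Replace each $A_i$ by $A_i \times [k]$, and each side $B_i$ by $B_i \times [k]$. Cut every part of color $i$ into $k$ pieces, according to the new component of coordinate $i$. A line in direction $i$ meets some part of color $i$, and then it meets all $k$ of its pieces.
\end{proof}

For example, color the four points of $\{0,1\}^2$ as a checkerboard. Slicing gives $4k$ parts. The associated graph is the four-cluster example $4P_k$ of~\cite{FP}, without the edges between its two clique clusters.

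To go to higher dimensions we use tournaments. We say that $a$ {\em beats} $b$ if the edge between them is directed from $a$ to $b$. No vertex beats itself.

\begin{lemma}[Erd\H{o}s~\cite{Erdos}]
\label{lem:tournament}
For every $s \ge 1$ there is a tournament on $2^{O(s)}$ vertices in which, for every set of at most $s$ vertices, some vertex beats all members of the set.
\end{lemma}

We first show how a tournament alone gives a system of exponential size. Let every $A_i$ be the vertex set of the tournament of Lemma~\ref{lem:tournament}, with $s = d-1$. For each $i$ and each $a \in A_i$, take the sub-box of color $i$ consisting of the points $x$ such that $x_i = a$ and $a$ beats $x_j$ for all $j \ne i$. These sub-boxes are disjoint, because two coordinates of a point cannot beat each other. Every line in direction $i$ meets one of color $i$, because some vertex beats all of its $d-1$ fixed coordinates.

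This system is large because coordinate $i$ has to beat $d-1$ competitors. We shall disqualify most competitors by cheaper means, so that only about $d^{3/4}$ of them are left for the tournament.

\begin{definition}
Let $\Sigma$ be a finite alphabet. A {\em strategy} for $w$ players is a sequence of sets $C_1,\dots,C_w \subseteq \Sigma^w$ such that every line in direction $j$ meets $C_j$. Player $j$ is {\em correct} at $y \in \Sigma^w$ if $y \in C_j$. It is {\em $\Delta$-almost-correct} at $y$ if there is $y' \in C_j$ with $y'_j = y_j$ that differs from $y$ in at most $\Delta$ coordinates.
\end{definition}

If $\Sigma = \mathbb{Z}_w$ and $C_j = \{y : \sum_l y_l = j\}$, then only one player is correct at any point. However, for $w \ge 2$ all players are $1$-almost-correct everywhere. To avoid this, we let a player have much more influence on its own condition than any other player has.

\begin{lemma}
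\label{lem:almost}
For every $d \ge 2$ there is an alphabet $\Sigma$ of size $d^{O(1)}$ with the following property. For all integers $1 \le w \le d$ and $\Delta \ge 1$, there is a strategy for $w$ players such that at every $y \in \Sigma^w$, only $O(\Delta^2\log^2 d)$ players are $\Delta$-almost-correct.
\end{lemma}

\begin{proof}
Let $\beta = \lceil 2\log d\rceil$ and $\Sigma = \{0,1,\dots,5\}^{\beta}$. We write $y_{l,t}$ for component $t$ of the symbol $y_l$. Let $r = \lceil 100\Delta^2\ln d\rceil$, and fix vectors $u_1,\dots,u_w \in \{-1,1\}^r$ such that
\begin{equation}
\label{eq:orthogonal}
|\langle u_j,u_l\rangle| \le \frac{r}{5\Delta} \qquad \text{for all } j \ne l.
\end{equation}
Such vectors exist. For random vectors, Hoeffding's inequality shows that a given pair violates~\eqref{eq:orthogonal} with probability at most $2e^{-r/(50\Delta^2)} \le 2/d^2$, and there are fewer than $d^2/2$ pairs.

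For $y \in \Sigma^w$ and $t \in [\beta]$, let
$$z_t(y) = \sum_{l=1}^w y_{l,t}\,u_l \;\in\; \{-5d,\dots,5d\}^r.$$
Choose $c_{j,t} \in \mathbb{Z}_{6r}$ uniformly and independently, for $j \in [w]$ and $t \in [\beta]$. Let $C_j$ consist of those $y$ for which
$$\langle u_j,z_t(y)\rangle - c_{j,t} \in \{0,\dots,r-1\} \pmod{6r} \qquad \text{for all } t \in [\beta].$$
Increasing $y_{j,t}$ by~1 increases $\langle u_j,z_t(y)\rangle$ by $r$. So if the other symbols are fixed, exactly one of the six values of $y_{j,t}$ satisfies condition $t$. Hence the sets $C_j$ form a strategy, for every choice of the $c_{j,t}$.

Suppose that $j$ is $\Delta$-almost-correct at $y$, as witnessed by $y'$. As $y'_j = y_j$, inequality~\eqref{eq:orthogonal} gives $|\langle u_j, z_t(y) - z_t(y')\rangle| \le \Delta\cdot 5\cdot\frac{r}{5\Delta} = r$. Therefore the vectors $z_t = z_t(y)$ satisfy
\begin{equation}
\label{eq:close}
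\langle u_j,z_t\rangle - c_{j,t} \in \{-r,\dots,2r-1\} \pmod{6r} \qquad \text{for all } t \in [\beta].
\end{equation}

Condition~\eqref{eq:close} depends on $y$ only through the tuple $(z_1,\dots,z_\beta)$, and there are at most $(11d)^{\beta r}$ such tuples. For a fixed tuple, the condition holds with probability $2^{-\beta}$, independently for different $j$. There are at most $d^q \le 2^{\beta q/2}$ sets of $q$ players. So the probability that some tuple satisfies~\eqref{eq:close} for $q$ different players is at most
$$(11d)^{\beta r}\cdot 2^{\beta q/2}\cdot 2^{-\beta q}.$$
This is smaller than~1 if $q > 2r\log(11d)$. Hence for some choice of the $c_{j,t}$, at most $2r\log(11d) = O(\Delta^2\log^2 d)$ players are $\Delta$-almost-correct at any point.
\end{proof}

The players that are not almost correct will be handled by the following standard averaging argument.

\begin{lemma}
\label{lem:average}
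Given fewer than $d$ subsets of $[d]$, each of size at least $\Delta$, there is a set of at most $\lceil \frac{d}{\Delta}\ln d\rceil$ elements that meets all of them.
\end{lemma}

\begin{proof}
Among the subsets that have not yet been met, some element lies in at least a $\Delta/d$ fraction. Pick this element and repeat. After $h \ge \frac{d}{\Delta}\ln d$ steps, fewer than $de^{-h\Delta/d} \le 1$ subsets remain.
\end{proof}

We can now construct a system of subexponential size.

\begin{lemma}
\label{lem:system}
For every $d \ge 2$ there are a number $M(d) = 2^{O(d^{3/4}\log^2 d)}$, a box $A = A_1 \times \dots \times A_d$ with $|A_i| \le M(d)$ for all $i$, and (possibly empty) sub-boxes $S_{i,a}$ for $i \in [d]$ and $a \in A_i$, such that:
\begin{enumerate}
\item Every $x \in S_{i,a}$ has $x_i = a$.
\item The nonempty sub-boxes $S_{i,a}$ form a system, where $S_{i,a}$ has color $i$.
\end{enumerate}
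\end{lemma}

\begin{proof}
Let $w = \lceil d^{3/4}\rceil$, $\Delta = \lceil d^{1/4}\rceil$ and $h = \lceil\frac{d}{\Delta}\ln d\rceil$. Divide $[d]$ into $\lceil d/w\rceil$ groups of size at most $w$, and let $G(i)$ be the group that contains $i$. Apply Lemma~\ref{lem:almost} to each group, obtaining a set $C_i \subseteq \Sigma^{G(i)}$ for every $i$. For $y \in \Sigma^d$, call a player {\em almost correct} if it is $\Delta$-almost-correct at the restriction of $y$ to its group. There is a bound
$$s = O\Big(\frac{d}{w}\cdot\Delta^2\log^2 d\Big) = O(d^{3/4}\log^2 d)$$
on the number of almost correct players that holds for all $y$. Let $\Theta$ be the vertex set of the tournament of Lemma~\ref{lem:tournament} for this $s$.

{\bf The box.} A {\em claim of player $i$} is a function $\gamma : D \to \Sigma$, where $G(i) \subseteq D \subseteq [d]$ and $|D| \le w+h$, whose restriction to $G(i)$ belongs to $C_i$. Two claims {\em conflict} if they take different values at some coordinate at which both are defined. Let $A_i$ be the set of pairs $(\gamma,\theta)$ in which $\gamma$ is a claim of player $i$ and $\theta \in \Theta$. Then
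$$|A_i| \le (d|\Sigma|+1)^{w+h}\cdot|\Theta| = 2^{O(d^{3/4}\log^2 d)}.$$
The {\em symbol} of $(\gamma,\theta) \in A_i$ is $\gamma(i)$.

{\bf The sub-boxes.} Let $a = (\gamma,\theta) \in A_i$. The $i$th side of $S_{i,a}$ is $\{a\}$. For $j \ne i$, its $j$th side consists of the elements $(\gamma',\theta') \in A_j$ that satisfy both of the following conditions.
\begin{enumerate}
\item[(a)] If $\gamma$ is defined at $j$, then the symbol of $(\gamma',\theta')$ is $\gamma(j)$.
\item[(b)] Either $\gamma$ and $\gamma'$ conflict, or $\theta$ beats $\theta'$.
\end{enumerate}

{\bf Disjointness.} Sub-boxes of the same color $i$ have disjoint $i$th sides. Suppose that $x \in S_{i,a} \cap S_{j,a'}$ with $i \ne j$, so that $x_i = a = (\gamma,\theta)$ and $x_j = a' = (\gamma',\theta')$. Let $y_l$ be the symbol of $x_l$, for $l \in [d]$. By~(a) and the definition of a symbol, both $\gamma$ and $\gamma'$ agree with $y$ wherever they are defined. So they do not conflict. By~(b), each of $\theta$ and $\theta'$ beats the other, which is impossible.

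{\bf Lines.} Fix $i$, and fix $x_j = (\gamma_j,\theta_j) \in A_j$ for all $j \ne i$. Let $y_j$ be the symbol of $x_j$. By the definition of a strategy, we can choose $y_i$ so that the restriction of $y$ to $G(i)$ is in $C_i$. For $j \ne i$, let
$$V_j = \{l \in G(j) : \gamma_j(l) \ne y_l\}.$$
The restriction of $\gamma_j$ to $G(j)$ is in $C_j$, and $\gamma_j(j) = y_j$. So if $|V_j| \le \Delta$, then $j$ is almost correct at $y$. There are at most $s$ such players, and we choose $\theta \in \Theta$ that beats $\theta_j$ for all of them. By Lemma~\ref{lem:average}, there is a set $H \subseteq [d]$ of size at most $h$ that meets every $V_j$ with $|V_j| > \Delta$.

Let $\gamma$ be the restriction of $y$ to $G(i) \cup H$. It is a claim of player $i$, so $a = (\gamma,\theta) \in A_i$. Every $x_j$ satisfies~(a). It also satisfies~(b): if $|V_j| > \Delta$ then $\gamma$ and $\gamma_j$ conflict at an element of $H \cap V_j$, and otherwise $\theta$ beats $\theta_j$. Hence the point of the line with $x_i = a$ lies in $S_{i,a}$.
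\end{proof}

Lemma~\ref{lem:system} already shows that the coefficient of $k$ is subexponential. Indeed, complete the system to a partition by adding single points. Observation~\ref{obs:slice} then gives $p(d,k) \le dM(d)\cdot k + M(d)^d$. It remains to reduce the additive term to $2^{d+o(d)}$.

\section{The additive term}

We start with partitions in which all parts are colored. We shall use them only in a dimension $n$ much smaller than $d$.

\begin{lemma}
\label{lem:complete}
For every $n \ge 1$ there is a $(P,P)$-partition in dimension $n$ with $\log P \le n + O(\sqrt{n}\log^{3/2}(2n))$.
\end{lemma}

\begin{proof}
For $\ell = 0,1,\dots,n$ we construct a random partition of a box $Z_1 \times \dots \times Z_\ell$. Each $Z_j$ has two distinguished elements $e_j^0$ and $e_j^1$, called its {\em ends}. Each part $B$ has a {\em list} $L(B) \subseteq [\ell]$. We maintain two properties.
\begin{enumerate}
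\item[(i)] Every line in direction $j$ meets a part whose list contains $j$.
\item[(ii)] Every side $B_j$ contains at most one end of $Z_j$, and contains none if $j \in L(B)$.
\end{enumerate}
For $\ell = 0$ the box is a single point, which forms one part with an empty list.

{\bf Adding a dimension.} For every $j \le \ell$, let $e_j$ be one of the two ends of $Z_j$, chosen uniformly and independently. Call a part $B$ {\em heavy} if $e_j \in B_j$ for at least $\ell/2$ indices $j$. For $j \le \ell$ let
$$Z'_j = \{(v_0,v_1) \in Z_j \times Z_j : v_0 = e_j \text{ or } v_1 = e_j\},$$
with ends $(e_j^0,e_j^1)$ and $(e_j^1,e_j^0)$. For $b \in \{0,1\}$, the projection $(v_0,v_1) \mapsto v_b$ maps $Z'_j$ onto $Z_j$, and maps the ends of $Z'_j$ bijectively to the ends of $Z_j$. Let $\pi_b$ apply this projection in all $\ell$ coordinates. The new coordinate ranges over $Z'_{\ell+1} = \{0,1\} \times \{\mathrm{in},\mathrm{out}\}$, with ends $(0,\mathrm{out})$ and $(1,\mathrm{out})$.

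For every old part $B$ and every $b \in \{0,1\}$, form the sub-box
$$\pi_b^{-1}(B) \times \{(b,\mathrm{in}),(b,\mathrm{out})\},$$
with list $L(B)$. These sub-boxes partition the new box. If $B$ is heavy, cut the sub-box in two according to its last coordinate, and add $\ell+1$ to the list of the piece whose last coordinate is $(b,\mathrm{in})$.

Property~(ii) is preserved, by the choice of the new ends. A line in direction $j \le \ell$ has a fixed value of $b$, and $\pi_b$ maps it onto an old line, so (i) holds for it. Now consider a line in direction $\ell+1$, with first $\ell$ coordinates $z$. For every $j \le \ell$, at least one of $\pi_0(z)$ and $\pi_1(z)$ has $j$th coordinate $e_j$. So for some $b$, the point $\pi_b(z)$ has at least $\ell/2$ such coordinates, and the old part containing it is heavy. This gives (i) for the new direction.

{\bf Counting the parts.} Let $B$ have a list of size $t$. By~(ii), the number of indices $j$ with $e_j \in B_j$ is a sum of at most $\ell - t$ independent fair bits. For $B$ to be heavy, this sum has to exceed its mean by at least $t/2$. By Hoeffding's inequality, this has probability at most $e^{-t^2/(2n)}$.

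Let $f_\ell(t)$ be the expected number of parts with a list of size $t$ in dimension $\ell$. Then $f_{\ell+1}(0) = 2f_\ell(0)$, and for $t \ge 1$,
$$f_{\ell+1}(t) \le 2f_\ell(t) + 2e^{-(t-1)^2/(2n)}f_\ell(t-1).$$
Induction on $\ell$ gives $f_\ell(t) \le 2^\ell\binom{\ell}{t}\prod_{q=0}^{t-1}e^{-q^2/(2n)}$. In particular, for $t \ge 1$,
$$f_n(t) \le 2^n\,n^t\,e^{-(t-1)^3/(6n)}.$$

{\bf From lists to colors.} In dimension $n$, add to every coordinate $j$ a new component $\sigma_j \in \mathbb{Z}_n$. Cut each part $B$ into $n^{|L(B)|}$ pieces by fixing $\sigma_j$ for all $j \in L(B)$. Give such a piece the color in $[n]$ that is congruent to $\sum_{j \in L(B)}\sigma_j$ modulo $n$. By~(i), a line in direction $j$ meets a part with $j \in L(B)$. As $\sigma_j$ varies along the line, it meets pieces of all colors, including color $j$. So the pieces form a system.

The expected number of pieces is at most
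$$2^n\Big(1 + \sum_{t=1}^n n^{2t}e^{-(t-1)^3/(6n)}\Big).$$
A term with $t - 1 > 5\sqrt{n\ln n}$ is at most~1, and every other term is at most $n^{2+10\sqrt{n\ln n}}$. Some outcome of the random choices has no more pieces than the expectation, and this proves the lemma.
\end{proof}

The next lemma joins partitions on two disjoint sets of coordinates. The total numbers of parts multiply, but the numbers of colored parts only add, in both cases up to a subexponential factor.

\begin{lemma}
\label{lem:join}
Suppose that there are an $(N_1,P_1)$-partition in dimension $d_1 \ge 1$ and an $(N_2,P_2)$-partition in dimension $d_2 \ge 1$. Let $d = d_1 + d_2$ and $M = M(d)$. Then there is an $(N,P)$-partition in dimension $d$ with
$$N = M(N_1+N_2) \qquad\text{and}\qquad P = 2(dM)^2P_1P_2.$$
\end{lemma}

\begin{proof}
Let the first partition be of a box $Z'$, with coordinates and colors $1,\dots,d_1$. Let the second be of a box $Z''$, with coordinates and colors $d_1+1,\dots,d$. Write $Z = Z' \times Z'' = Z_1 \times \dots \times Z_d$. For a part $Q$ of the first partition let $\widehat{Q} = Q \times Z''$, and for a part $Q$ of the second let $\widehat{Q} = Z' \times Q$.

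Take $A$ and $S_{i,a}$ from Lemma~\ref{lem:system}. We work in the box $\prod_{j=1}^d (A_j \times Z_j)$, whose points we write as $(x,z)$ with $x \in A$ and $z \in Z$. The product of a sub-box of $A$ and a sub-box of $Z$ is a sub-box of this box.

{\bf Colored parts.} For every $i$, every part $Q$ of color $i$ and every $a \in A_i$, take $S_{i,a} \times \widehat{Q}$ with color $i$, unless it is empty. This gives at most $M(N_1+N_2)$ sub-boxes. Two of them with different pairs $(i,a)$ are disjoint by Lemma~\ref{lem:system}. Two with the same pair come from different parts of the same partition, so they too are disjoint.

Along a line in direction $i$, the components $x_i$ and $z_i$ vary independently. We can choose $x_i$ so that $x$ is in some $S_{i,a}$, and $z_i$ so that $z \in \widehat{Q}$ for some $Q$ of color $i$. Hence the colored sub-boxes form a system.

{\bf Other parts.} Fix a part $Q'$ of the first partition and a part $Q''$ of the second. Let $I$ be the set of their colors, so $|I| \le 2$. By the first property in Lemma~\ref{lem:system}, a point $(x,z)$ with $z \in Q' \times Q''$ is still uncovered if and only if
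$$x \notin S_{i,x_i} \qquad \text{for all } i \in I.$$
Classify these uncovered points by recording two items for each $i \in I$: the value $x_i$, and the first coordinate $j$ at which $x_j$ is outside the $j$th side of $S_{i,x_i}$. Each class is defined by conditions on individual coordinates, so it is a sub-box. There are at most $(dM)^2$ classes for each pair $(Q',Q'')$.

Thus the uncovered points are partitioned into at most $(dM)^2P_1P_2$ sub-boxes. The number of colored parts is at most $M(P_1+P_2) \le (dM)^2P_1P_2$, and the bound on $P$ follows.
\end{proof}

\begin{lemma}
\label{lem:tradeoff}
For all integers $2 \le m \le d$ there is an $(N,P)$-partition in dimension $d$ with
$$\log N = O(m + d^{3/4}\log^2 d) \qquad\text{and}\qquad \log P \le d + O(d\,m^{-1/4}\log^2 d).$$
\end{lemma}

\begin{proof}
Starting from $[d]$, split every set of more than $m$ coordinates into two sets whose sizes differ by at most~1. This gives a binary tree. Its leaves have sizes between $m/2$ and $m$, so there are at most $2d/m$ of them. At depth $t$ there are at most $2^t$ nodes, each of size at most $\lceil d/2^t\rceil$. Hence an internal node at depth $t$ has $2^t < d/m$, and has size at most $2d/2^t$.

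Apply Lemma~\ref{lem:complete} at the leaves, and Lemma~\ref{lem:join} at the internal nodes. At an internal node of depth $t$, we get
$$\log N \le \max\{\log N_1,\log N_2\} + \lambda_t \qquad\text{and}\qquad \log P \le \log P_1 + \log P_2 + \lambda_t,$$
where $\lambda_t = O\big((d/2^t)^{3/4}\log^2 d\big)$.

At a leaf, $\log N = O(m)$. Since $\sum_t \lambda_t = O(d^{3/4}\log^2 d)$, the bound on $N$ follows. As for $\log P$, the leaves contribute in total $d + O(\frac{d}{m}\sqrt{m}\log^{3/2} d)$, and the internal nodes contribute at most
$$\sum_{t\,:\,2^t < d/m} 2^t\lambda_t = O\Big(d^{3/4}\,(d/m)^{1/4}\log^2 d\Big) = O(d\,m^{-1/4}\log^2 d).$$
Adding the two contributions gives the bound on $P$.
\end{proof}

We can now prove the two theorems, which we state again for convenience.

\mainslope*

\begin{proof}
Use Lemma~\ref{lem:tradeoff} with $m = \lceil d^{3/4}\rceil$. It gives $\log N = O(d^{3/4}\log^2 d)$ and $\log P \le d + O(d^{13/16}\log^2 d)$. By Observation~\ref{obs:slice}, $p(d,k) \le Nk + P$.
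\end{proof}

\mainuniform*

\begin{proof}
The lower bound is Proposition~\ref{pro:lower}. For the upper bound, use Lemma~\ref{lem:tradeoff} with $m = \lceil d^{4/5}\rceil$. Then both $N$ and $P/2^d$ are at most $2^{O(d^{4/5}\log^2 d)}$. By Observation~\ref{obs:slice}, $p(d,k) \le (N + P/2^d)\max\{k,2^d\}$.
\end{proof}

\end{document}
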